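\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Supercritical temperature patches]{Finite time blow-up and loss of regularity of temperature patches in the supercritical regime}
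\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boussinesq-Navier-Stokes system, Stokes-transport system, temperature patches, finite time blow-up, ill-posedness.}
\subjclass[2020]{35Q35, 35B44, 76D03, 76E17}

\begin{abstract}
For the 2D non-diffusive Boussinesq system with dissipation $\Lambda^{2\alpha}$, $\frac12<\alpha\le1$, the boundary of a temperature patch keeps its regularity for all time, and the same is true in the infinite Prandtl number limit. We show that this fails below $\alpha=\frac12$. For the limit system (the fractional Stokes-transport system) and every $0<\alpha<\frac12$, we construct smooth patches whose curvature blows up in finite time. They are dense among smooth simply connected patches. We also prove that a patch which keeps a bounded curvature for a positive time must be $C^\infty$ on its upper side, with uniform bounds. Hence no finite regularity persists, a generic smooth patch has no solution with bounded curvature, and no curvature bound for the Boussinesq system can be uniform in the Prandtl number. At a fixed Prandtl number, we disprove the persistence of $C^{1+\gamma}$ regularity for $\frac38<\alpha<\frac12$ and $1-2\alpha<\gamma<6\alpha-2$.
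\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We consider in the plane the non-diffusive Boussinesq-Navier-Stokes system
\begin{equation*}
(\mathrm B_\alpha)\quad\left\{\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=0,\\
&\varepsilon(\partial_tu+u\cdot\nabla u)+\Lambda^{2\alpha}u=-\nabla p+\theta e_2,\\
&\nabla\cdot u=0 .
\end{aligned}\right.
\end{equation*}
Here $\theta$ is the temperature, $u$ the velocity, $p$ the pressure, $\Lambda=(-\Delta)^{1/2}$, and $\varepsilon=1/\mathrm{Pr}>0$ is the inverse of the Prandtl number. Setting $\varepsilon=0$ gives the fractional Stokes-transport system
\begin{equation*}
(\mathrm{ST}_\alpha)\qquad \partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\Lambda^{-2\alpha}\mathbb P(\theta e_2),
\end{equation*}
where $\mathbb P$ is the Leray projector. The ranges $\alpha>\frac12$, $\alpha=\frac12$ and $\alpha<\frac12$ are called subcritical, critical and supercritical. Global regularity for $(\mathrm B_\alpha)$ is due to Chae \cite{Chae} and Hou and Li \cite{HL} when $\alpha=1$, and to Hmidi, Keraani and Rousset \cite{HKR} when $\alpha=\frac12$. The Cauchy problem for $(\mathrm{ST}_\alpha)$ was studied by Cobb \cite{Cobb}.

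A \emph{temperature patch} is a solution of the form $\theta=\mathbf 1_{D(t)}$, and the patch problem asks whether $\partial D(t)$ stays as regular as $\partial D(0)$. For $\alpha=1$, positive answers were given by Danchin and Zhang \cite{DZ}, Gancedo and Garc\'ia-Ju\'arez \cite{GGJ}, and Chae, Miao and Xue \cite{CMX}. See Grayer II \cite{Gray} for $(\mathrm{ST}_1)$, and Miao and Yang \cite{MY} for large Prandtl numbers in dimension three. Khor and Xu \cite{KX} propagated $C^{2\alpha}$ regularity for $\frac12<\alpha<1$ and asked whether the curvature can be controlled. Lazar, Xue and Yang \cite{LXY} proved that it can. They propagated $C^{k+\gamma}$ regularity for all $k\ge1$, uniformly in the Prandtl number when $\frac12<\alpha<1$, and deduced the same persistence for $(\mathrm{ST}_\alpha)$ on the torus.

We are not aware of a result on the patch problem for $0<\alpha<\frac12$. At the endpoint $\alpha=0$, the system $(\mathrm{ST}_0)$ is the porous medium equation. Blow-up of its smooth solutions was recently obtained by Zheng \cite{Zheng} and Dai \cite{Dai}. Its patch problem is the Muskat problem, for which ill-posedness and singularities in the Rayleigh-Taylor unstable regime are known from \cite{SCH,CG,CCFG}.

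In this paper we show that persistence fails in the whole supercritical range. Throughout,
\[
0<\alpha<\tfrac12,\qquad \delta:=1-2\alpha\in(0,1).
\]
If $n=(n_1,n_2)$ is the outer unit normal of $D$, we call $\partial^+D=\{n_2>0\}$ and $\partial^-D=\{n_2<0\}$ the upper and the lower side of $D$.

\begin{defn}
Let $N\ge1$ and $0<\gamma\le1$. An open set $D\subset B(0,N)$ is of class $(N,\gamma)$ if, at each boundary point and in the coordinates $(x,y)$ given by the tangent and the outer normal, $D$ coincides in the square $(-\frac1N,\frac1N)^2$ with $\{y<f(x)\}$, where $\|f\|_{C^{1+\gamma}}\le N$. For $\gamma=1$ we use the $W^{2,\infty}$ norm, so that the curvature is bounded. A $C^{1+\gamma}$ patch solution on $[0,T]$ is a weak solution with $\theta=\mathbf 1_{D(t)}\in C([0,T];L^1)$ such that all the sets $D(t)$ belong to one class $(N,\gamma)$.
\end{defn}

Our first main result is the formation of singularities from smooth patches.

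\begin{theorem}\label{thm:blow}
Let $0<\alpha<\frac12$ and $\delta<\gamma<1$. Let $D_*$ be a bounded simply connected domain with real analytic boundary, and let $P\in\partial^+D_*$. There are an analytic parametrization $z_*:\TT\to\partial D_*$ with $z_*(0)=P$, and $T_0,h_0>0$, with the following property. For all $0<T\le T_0$ and $0<|h|\le h_0$, the system $(\mathrm{ST}_\alpha)$ has a patch solution $D(t)$ on $[0,T]$ such that:
\begin{enumerate}[(1)]
\item for $0\le t<T$, $\partial D(t)$ is a simple closed $C^\infty$ curve, which is Gevrey of order $1/\delta$, and $D(t)$ is the only Gevrey patch solution starting from $D(0)$;
\item $\partial D(T)$ is the curve $s\mapsto z_*(s)+h\,|\sin\frac s2|^{1+\gamma}\,|z_*'(s)|\,n(s)$, and the maximum of the absolute value of the curvature of $\partial D(t)$ tends to infinity as $t\to T$.
\end{enumerate}
Moreover, for every $T_1>0$, the initial patches obtained in this way with $T\le T_1$ are dense, for the $C^\infty$ topology, among smooth bounded simply connected domains.
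\end{theorem}

Gevrey patch solutions are defined in Subsection \ref{ss:spaces}. Our second main result applies to every patch solution and does not rely on uniqueness.

\begin{theorem}\label{thm:rigid}
Let $0<\alpha<\frac12$ and $\delta<\gamma\le1$. Let $D(t)$ be a patch solution of $(\mathrm{ST}_\alpha)$ on $[0,T]$ of class $(N,\gamma)$. Then $\partial^+D(t)$ is $C^\infty$ for $0\le t<T$, and $\partial^-D(t)$ is $C^\infty$ for $0<t\le T$. At the points of $\partial D(0)$ where $n_2\ge\frac12$, the $m$-th derivative of the curvature with respect to arclength is bounded by a constant depending only on $m,\alpha,\gamma,N,T$.
\end{theorem}

\begin{coro}\label{cor}
Let $0<\alpha<\frac12$ and $\delta<\gamma\le1$. Suppose that $\partial^+D_0$ is not $C^\infty$, or that $D_0$ belongs to a certain residual set of smooth simply connected domains. Then, for every $T>0$:
\begin{enumerate}[(1)]
\item $(\mathrm{ST}_\alpha)$ has no $C^{1+\gamma}$ patch solution on $[0,T]$ starting from $D_0$;
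\item for every $N$ and every $u_0\in L^2$, if $\varepsilon$ is small enough, $(\mathrm B_\alpha)$ has no patch solution on $[0,T]$ of class $(N,\gamma)$ which starts from $(u_0,\mathbf 1_{D_0})$ and satisfies the energy inequality.
\end{enumerate}
\end{coro}

In particular, a $C^{k+\gamma}$ patch with $k\geq2$ whose upper side is not $C^\infty$ cannot keep a bounded curvature under $(\mathrm{ST}_\alpha)$ for any positive time. By (2), the uniform estimates of \cite{LXY} are false for every $\alpha<\frac12$. The last result shows that persistence also fails at a fixed Prandtl number, immediately below the critical exponent.

\begin{theorem}\label{thm:Pr}
Let $\varepsilon>0$, $\frac38<\alpha<\frac12$ and $1-2\alpha<\gamma<6\alpha-2$. Let $(u,\mathbf 1_{D(t)})$ be a $C^{1+\gamma}$ patch solution of $(\mathrm B_\alpha)$ on $[0,T]$ with $u\in L^\infty(0,T;L^2\cap C^{2\alpha})$. Then $\partial^+D(0)$ is locally of class $C^{1+\gamma'}$, where
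\[
\gamma'=\gamma+\frac{\delta(4\alpha-1-\gamma)}{2\alpha}>\gamma .
\]
Hence a $C^{1+\gamma}$ patch without this additional regularity has no such solution, however smooth $u_0$ is.
\end{theorem}

The space $C^{2\alpha}$ is natural here, since the Stokes velocity of a patch belongs to it.

\begin{remark}
Three questions are not settled. We do not construct a finite time singularity at a fixed finite Prandtl number. We say nothing about smooth temperatures without a jump. Finally, uniqueness in Theorem \ref{thm:blow} is proved only in the Gevrey class.
\end{remark}

We now describe the proofs. To leading order, a normal displacement $f$ of the boundary satisfies
\begin{equation}\label{eq:model}
\partial_tf+U\partial_sf=c\,n_2\,|\partial_s|^{\delta}f,\qquad c>0 .
\end{equation}
The right-hand side is of negative order in the subcritical case. For $\alpha<\frac12$ it makes the equation backward parabolic on the upper side and forward parabolic on the lower side. Theorem \ref{thm:rigid} follows by a local bootstrap argument. It is an analogue of the regularity theorems of Lebeau \cite{Leb} and Wu \cite{Wu} for vortex sheets, and of Shi \cite{Shi} for the Muskat problem.

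For Theorem \ref{thm:blow}, we prescribe the singular curve at time $T$ and solve backward. This idea, and the use of Wiener algebras with exponential weights, go back to Duchon and Robert \cite{DR}; see also \cite{CO,SCH}. Two obstacles prevent a direct application. A closed curve always has a lower side, where the backward problem is ill-posed. Also, a smoothing of order $\delta<1$ cannot absorb the transport term in \eqref{eq:model}.

We remove both obstacles with one device. We fix two points on the upper side and require analyticity along a vector field $Z$ which vanishes exactly at these points. The parametrization is chosen so that $U$ vanishes there too. All the bad terms are then bounded by one $Z$-derivative, and are absorbed by letting the radius of $Z$-analyticity decrease. The singularity sits at a zero of $Z$, where the parabolic smoothing acts. Since the contour integral is invariant under reparametrization, no nonlinear commutator with $Z$ has to be estimated. This combines the parameter trick of Angenent \cite{Ang} with an idea of Castro, C\'ordoba, Fefferman and Gancedo \cite{CCFG}, who used a domain of analyticity that degenerates at the singular point.

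For Theorem \ref{thm:Pr}, we subtract the Stokes velocity from $u$. This is the velocity form of the good unknown of \cite{HKR,KX,LXY}.

Section \ref{sec:pre} contains the function spaces and the linear estimates. Theorem \ref{thm:blow} is proved in Section \ref{sec:blow}, and Theorem \ref{thm:rigid} in Section \ref{sec:rigid}. Section \ref{sec:Pr} treats finite Prandtl numbers. The expansion of the contour integral is proved in Section \ref{sec:exp}.

\medskip\noindent\textbf{Notations.}
\begin{enumerate}[$\bullet$]
\item $\TT=\RR/2\pi\mathbb Z$, $\langle k\rangle=1+|k|$, and $\RR^2$ is identified with $\mathbb C$, so that $x^\perp=ix$.
\item $Q_\sigma g(s)=(g(s)-g(s-\sigma))/\sigma$ is the difference quotient.
\item $C^s$ is the H\"older space. When $s$ is an integer it stands for $W^{s,\infty}$.
\item $\Delta_j$, $j\ge-1$, are the Littlewood-Paley blocks \cite{BCD}.
\end{enumerate}

\section{Some definitions and lemmas}\label{sec:pre}

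\subsection{The contour equation}
In $(\mathrm{ST}_\alpha)$ we have $u=\nabla^\perp\psi$ with $\psi=-\Lambda^{-2-2\alpha}\partial_1\theta=c_\alpha\,\partial_1|\cdot|^{2\alpha}*\theta$, where $c_\alpha>0$. Put $\kappa=2\alpha c_\alpha$. For $\theta=\mathbf 1_D$, with $\partial D$ positively oriented, Green's formula gives
\begin{equation}\label{eq:BS}
u(X)=-\kappa\int_{\partial D}\frac{(X-z)^\perp}{|X-z|^{1+\delta}}\;e_2\cdot\mathrm dz .
\end{equation}
This field is continuous. If $z:\TT\to\partial D$ is a counterclockwise parametrization, then $u\circ z$ equals
\begin{equation}\label{eq:V}
\cV[z](s)=-i\kappa\int_{-\pi}^{\pi}\frac{z(s)-z(s-\sigma)}{|z(s)-z(s-\sigma)|^{1+\delta}}\,\Im z'(s-\sigma)\dd\sigma .
\end{equation}
A $C^1$ family of embeddings $z(\cdot,t)$ bounds a patch solution if and only if
\begin{equation}\label{eq:contour}
\partial_tz+U\partial_sz=\cV[z]
\end{equation}
for some real function $U$. For every orientation preserving diffeomorphism $\phi$ of $\TT$,
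\begin{equation}\label{eq:cov}
\cV[z\circ\phi]=\cV[z]\circ\phi .
\end{equation}

\subsection{Striated Gevrey spaces and related estimates}\label{ss:spaces}
For $0\le r\le3$ and $0\le\rho\le1$, let $\cF^r_\rho$ be the space of functions on $\TT$ with finite norm
\[
|g|_{r,\rho}=\sum_{k\in\mathbb Z}\langle k\rangle^re^{\rho|k|^\delta}|\widehat g(k)| .
\]
It is a Banach algebra, because $|k|^\delta$ is subadditive. We often write $|g|_r$, and all constants below are independent of $\rho$. The union of these spaces over $\rho>0$ is the Gevrey class of order $1/\delta$. A \emph{Gevrey patch solution} is a solution of \eqref{eq:contour} which, on each compact time interval, is $C^1$ with values in $\cF^0_\rho$ for some $\rho>0$.

We use the operator
\[
\cK g(s)=\int_{-\pi}^\pi\frac{g(s)-g(s-\sigma)}{|2\sin(\sigma/2)|^{1+\delta}}\dd\sigma .
\]
Its Fourier multiplier $K_k=\int_{-\pi}^\pi|2\sin\frac\sigma2|^{-1-\delta}(1-\cos k\sigma)\dd\sigma$ satisfies $K_k\simeq|k|^\delta$ and $|K_{k+1}-K_k|\le C$. The next lemma is proved in Section \ref{sec:exp}.

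\begin{lemma}\label{lem:exp}
Let $z_*$ be an analytic counterclockwise embedding of $\TT$. There are $C>0$ and $\RR$-multilinear maps $T_n$ such that the following holds for $0\le r\le2$.
\begin{enumerate}[(1)]
\item We have $|T_0|_r\le C$ and, for $n\ge1$,
\begin{equation}\label{eq:Tn}
|T_n(\zeta_1,\dots,\zeta_n)|_r\le C^n\sum_{i=1}^n|\zeta_i|_{r+\delta}\prod_{j\ne i}|\zeta_j|_1 .
\end{equation}
If $|\zeta|_1<1/C$ and $|\zeta|_{1+\delta}<\infty$, then $\cV[z_*+\zeta]=\sum_{n\ge0}T_n(\zeta,\dots,\zeta)$.
\item Let $a(s)=\kappa\delta\,n_2(s)|z_*'(s)|^{-\delta}$, where $n=-iz_*'/|z_*'|$. For real $f$,
\begin{equation}\label{eq:T1}
\Big|\Im\frac{T_1(-iz_*'f)}{z_*'}+a\,\cK f\Big|_r\le C|f|_r .
\end{equation}
\end{enumerate}
\end{lemma}

From now on $Z=\sin s\,\partial_s$. Operators whose coefficient vanishes at the zeros of $Z$ cost one $Z$-derivative.

\begin{lemma}\label{lem:Z}
Let $1\le r\le2$.
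\begin{enumerate}[(1)]
\item If $b$ is analytic and $b(0)=b(\pi)=0$, then $|b\,\cK g|_r\le C_b(|Zg|_r+|g|_r)$.
\item If $U(0)=U(\pi)=0$, then $|Ug'|_r\le C|U|_r|g|_1+C|U|_1(|Zg|_r+|g|_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $b/\sin s$ is analytic, so we may take $b=\sin s$. The commutator $[\sin s,\cK]$ is bounded on $\cF^r_\rho$, because $|K_{k+1}-K_k|\le C$. Moreover $|\cK(g\sin s)|_r\le C|(g\sin s)'|_r\le C(|Zg|_r+|g|_r)$.

(2) The even Fourier coefficients of $U$ sum to zero, and so do the odd ones. Thus
\[
U=\sum_{l\ne0,1}\widehat U(l)\,(e^{ils}-e^{il_0s}),
\]
where $l_0\in\{0,1\}$ has the parity of $l$. Fix $l$. By telescoping, $e^{ils}-e^{il_0s}=q_l\sin s$, where $q_l$ is a sum of at most $|l|$ terms $\pm2ie^{ims}$ with $|m|\le|l|$.

Write $g=g^\flat+g^\sharp$ with $\widehat{g^\flat}(k)=\chi(k/l)\widehat g(k)$. Here $0\le\chi\le1$ is a Lipschitz function, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For the low frequencies,
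\[
|(e^{ils}-e^{il_0s})\,\partial_sg^\flat|_r\le C\langle l\rangle^re^{\rho|l|^\delta}|g|_1 .
\]
The function $Zg^\sharp$ has only frequencies $|k|\ge|l|$, hence
\[
|(e^{ils}-e^{il_0s})\,\partial_sg^\sharp|_r=|q_l\,Zg^\sharp|_r\le C|l|e^{\rho|l|^\delta}|Zg^\sharp|_r .
\]
The difference $\chi((k\pm1)/l)-\chi(k/l)$ is $O(1/|l|)$ and vanishes for $|k|>2|l|+1$. Therefore $|Zg^\sharp|_r\le|Zg|_r+C|g|_r$. It remains to multiply by $|\widehat U(l)|$ and sum over $l$.
\end{proof}

The flow $\phi_\lambda$ of $Z$ is given by $\tan\frac{\phi_\lambda(s)}2=e^\lambda\tan\frac s2$. It consists of M\"obius maps of the circle. With $J_\lambda=\partial_s\phi_\lambda=(\cosh\lambda-\sinh\lambda\cos s)^{-1}$, we have
\begin{equation}\label{eq:mob}
\sin^2\frac{\phi_\lambda(s)-\phi_\lambda(s')}2=J_\lambda(s)J_\lambda(s')\sin^2\frac{s-s'}2 .
\end{equation}

\begin{defn}
For a formal series $\mathbf g=\sum_{j\ge0}g_j\lambda^j$ and $\beta>0$, put $\|\mathbf g\|_{r,\rho,\beta}=\sum_j\beta^j|g_j|_{r,\rho}$. The lift of a function $g$ is the Taylor series of $g\circ\phi_\lambda$, that is, the series $\mathbf g$ with $g_j=Z^jg/j!$. We set $\|g\|_{r,\rho,\beta}=\|\mathbf g\|_{r,\rho,\beta}$, and we write $\|\cdot\|_r$ when $\rho$ and $\beta$ are understood.
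\end{defn}

Linear operators act on series term by term, and multilinear ones by the Cauchy product. Hence \eqref{eq:Tn}, \eqref{eq:T1} and Lemma \ref{lem:Z} hold for series, with $\|\cdot\|$ in place of $|\cdot|$. We need four further facts.
\begin{enumerate}[(a)]
\item The lift of a product is the product of the lifts. The lift of $Zg$ is $Z\mathbf g$, and the lift of $g'$ is $J_\lambda^{-1}\partial_s\mathbf g$.
\item If $g$ is a fixed analytic function, then $g\circ\phi_\lambda(s)$ is holomorphic for small $|\lambda|+|\Im s|$. By Cauchy's estimates, $\|\mathbf g-g\|_3\le C\beta$ for small $\beta$. Likewise $\|J_\lambda^\nu-1\|_3\le C_\nu\beta$ for every real $\nu$.
\item Let $z$ be smooth, with $|z-z_*|_{1,0}$ small. By \eqref{eq:cov} and Lemma \ref{lem:exp}, the lift of $\cV[z]$ is $\sum_nT_n(\mathbf z-z_*,\dots,\mathbf z-z_*)$.
\item By \eqref{eq:mob} and a change of variables, the lift of $\cK g$ is
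\[
J_\lambda^{\alpha-1}\big(\cK(J_\lambda^\alpha\mathbf g)-\mathbf g\,\cK J_\lambda^\alpha\big)=:\cK\mathbf g+\sum_{i\ge1}\lambda^i\cK_i\mathbf g .
\]
By (b), $\sum_{i\ge1}\beta^i\|\cK_i\|_{\cF^{r+\delta}_\rho\to\cF^r_\rho}\le C\beta$ for $r\le2$ and small $\beta$.
\end{enumerate}

\begin{lemma}\label{lem:lin}
Let $a_0>0$ and $1\le r\le2$. There are $c_0,\beta_1\in(0,1]$ and $C_0>0$ with the following property. Let $\beta_0\le\beta_1$, $L\ge1$, $0\le\rho_0\le\frac12$ and $T\le\beta_0/(2L)$. At time $\tau\in[0,T]$, let the norms be taken with
\begin{equation}\label{eq:radii}
\rho=\rho_0+c_0\tau,\qquad\beta=\beta_0-L\tau .
\end{equation}
Then the solution of $\partial_\tau f+a_0\cK f=G$, $f(0)=f_0$, satisfies
\[
\sup_{[0,T]}\|f\|_r+\int_0^T\big(\|f\|_{r+\delta}+L\|Zf\|_r\big)\dd\tau\le C_0\Big(\|f_0\|_{r,\rho_0,\beta_0}+\int_0^T\|G\|_r\dd\tau\Big).
\]
\end{lemma}

\begin{proof}
Choose $c_0$ such that $a_0K_k\ge2c_0|k|^\delta$. By (d), the coefficients $f_j=Z^jf/j!$ of the lift solve
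\[
\partial_\tau f_j+a_0\cK f_j=G_j-a_0\sum_{i=1}^j\cK_if_{j-i} .
\]
We solve this equation for each Fourier mode. By induction on $j$, the function $|f_j|_r$ is bounded and $|f_j|_{r+\delta}$ is integrable in time. Summing over the modes and over $j\le M$, we get
\begin{multline*}
\frac{\mathrm d}{\mathrm d\tau}\sum_{j\le M}\beta^j|f_j|_r+c_0\sum_{j\le M}\beta^j\big||\partial_s|^\delta f_j\big|_r+L\sum_{1\le j\le M}j\beta^{j-1}|f_j|_r\\
\le\|G\|_r+C\beta_0\sum_{j\le M}\beta^j|f_j|_{r+\delta}.
\end{multline*}
Since $|g|_{r+\delta}\le||\partial_s|^\delta g|_r+|g|_r$, the last term is absorbed when $\beta_1$ is small, up to a term handled by Gr\"onwall's inequality. We conclude by letting $M\to\infty$, because $\sum_{j\ge1}j\beta^{j-1}|f_j|_r=\|Zf\|_r$.
\end{proof}

\subsection{Auxiliary lemmas}
The first lemma is the frequency localized maximum principle of \cite{WZ}. We include a short proof in the spirit of \cite{CV}.

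\begin{lemma}\label{lem:max}
Let $d\in\{1,2\}$, $0<\nu<1$ and $j\ge0$. Let $g$ be absolutely continuous in time with values in $C_0(\RR^d)$, with spectrum in an annulus $|\xi|\simeq2^j$. Suppose that $\partial_tg+b\cdot\nabla g+\mathsf a\,\Lambda^\nu g=R$, where $b,\mathsf a,R$ are continuous in $x$ and $\mathsf a\ge a_1>0$. Then, for some $c=c(\nu,a_1)>0$,
\[
\|g(t)\|_{L^\infty}\le e^{-c2^{j\nu}t}\|g(0)\|_{L^\infty}+\int_0^te^{-c2^{j\nu}(t-t')}\|R(t')\|_{L^\infty}\dd t' .
\]
\end{lemma}

\begin{proof}
Let $M=\|g(t)\|_{L^\infty}$ be attained at $\bar x$, say with $g(\bar x)=M$. We can write $g=\nabla\cdot G$ with $\|G\|_{L^\infty}\le C2^{-j}M$. An integration by parts gives, for every $\ell>0$,
\[
\Lambda^\nu g(\bar x)\ge c\int_{|y|>\ell}\frac{M-g(\bar x-y)}{|y|^{d+\nu}}\dd y\ge c'M\ell^{-\nu}-C2^{-j}M\ell^{-1-\nu}.
\]
Taking for $\ell$ a large multiple of $2^{-j}$, we find $\Lambda^\nu g(\bar x)\ge c''2^{j\nu}M$. Since $\nabla g(\bar x)=0$, we have $M'\le-c2^{j\nu}M+\|R\|_{L^\infty}$ for almost every $t$.
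\end{proof}

\begin{lemma}\label{lem:comm}
Let $\varphi\in\mathcal S(\RR^d)$, $\varphi_j=2^{jd}\varphi(2^j\cdot)$ and $g\in C^\mu$, $0\le\mu<1$. Put $\mathcal C_j=\varphi_j*(b\cdot\nabla g)-b\cdot\nabla\varphi_j*g$.
\begin{enumerate}[(1)]
\item If $b$ is Lipschitz, then $\|\mathcal C_j\|_{L^\infty}\le C2^{-j\mu}\|\nabla b\|_{L^\infty}\|g\|_{C^\mu}$.
\item If $b\in C^{2\alpha}$ and $\nabla\cdot b=0$, then $\|\mathcal C_j\|_{L^\infty}\le C2^{j(1-2\alpha-\mu)}\|b\|_{C^{2\alpha}}\|g\|_{C^\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathcal C_j(x)=\int\varphi_j(x-y)(b(y)-b(x))\cdot\nabla_y(g(y)-g(x))\dd y$ and integrate by parts.
\end{proof}

\section{Finite time blow-up of the curvature}\label{sec:blow}

This section contains the proof of Theorem \ref{thm:blow}. We fix $r=1+\delta$.

We first choose the parametrization. Let $P'\ne P$ be a second point of $\partial^+D_*$, and let $z_*$ be an analytic counterclockwise parametrization with $z_*(0)=P$ and $z_*(\pi)=P'$. Replacing $z_*$ by $z_*\circ\phi_\lambda$ multiplies $|z_*'(0)|$ by $e^\lambda$ and $|z_*'(\pi)|$ by $e^{-\lambda}$. So we can arrange that the coefficient $a$ of Lemma \ref{lem:exp} satisfies
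\begin{equation}\label{eq:a0}
a(0)=a(\pi)=:a_0>0 .
\end{equation}

In the reversed time $\tau=T-t$, and after changing the sign of $U$, equation \eqref{eq:contour} reads $\partial_\tau z+U\partial_sz=-\cV[z]$. We look for a solution of the form
\begin{equation}\label{eq:ansatz}
z=z_*+z_*'\,(p-if),\qquad f\ \text{real},\qquad p(\cdot,\tau)\in\operatorname{span}_\RR\{1,\cos s\}.
\end{equation}
Define the real functions $A,B,m_1,m_2$ by $\cV[z]/z_*'=A-iB$ and $z_*''/z_*'=m_1+im_2$. Then
\[
\partial_sz/z_*'=E-i(f'+m_1f-m_2p),\qquad E:=1+p'+m_1p+m_2f .
\]
Let $\Pi g$ be the element of $\operatorname{span}\{1,\cos s\}$ which agrees with $g$ at $0$ and $\pi$. Dividing the equation by $z_*'$ and separating the real and imaginary parts, we see that it suffices to solve
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\partial_\tau p=-\Pi A,&&p(0)=0,\\
&\partial_\tau f+a_0\cK f=G,&&f(0)=f_0,
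\end{aligned}\right.
\end{equation}
where
\[
U=\frac{\Pi A-A}{E},\qquad G=a_0\cK f-B-Uf'-U(m_1f-m_2p).
\]
The role of $p$ is to ensure that $U(0)=U(\pi)=0$. With the radii \eqref{eq:radii} and $|p|=\|p\|_{L^\infty(\TT)}$, we set
\[
\|(f,p)\|_X=\sup_{[0,T_0]}\big(\|f\|_r+|p|\big)+\int_0^{T_0}\big(\|f\|_{r+\delta}+L\|Zf\|_r\big)\dd\tau .
\]

\begin{proposition}\label{prop:fix}
There are $\beta_0,\eta,L,T_0>0$ such that the following holds for $\rho_0\in\{0,\frac12\}$. If $f_0$ is real and $\|f_0\|_{r,\rho_0,\beta_0}\le\eta/(2C_0)$, then \eqref{eq:sys} has a unique solution on $[0,T_0]$ with $\|(f,p)\|_X\le\eta$. This solution is a Lipschitz function of $f_0$. The number $\eta$ can be taken arbitrarily small.
\end{proposition}

\begin{proof}
Let $\|(f,p)\|_X\le\eta$. The constants $C$ below depend only on $\alpha$ and $z_*$, provided that $\eta$ and $\beta_0$ are small. We work at a fixed time $\tau>0$. Then $\rho>0$, so $f$ is smooth. Put
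\[
\mathcal R=1+(\eta+\beta_0)\|f\|_{r+\delta}.
\]

\emph{Step 1: the velocity.} Let $\mathbf t$ be the lift of $z_*'$. The series $\boldsymbol\zeta=\mathbf z-z_*$ satisfies
\[
\boldsymbol\zeta+iz_*'\mathbf f=(\mathbf z_*-z_*)+\mathbf t\,\mathbf p-i(\mathbf t-z_*')\mathbf f .
\]
By (b), we have
\[
\|\boldsymbol\zeta\|_r\le C(\eta+\beta_0),\qquad\|\boldsymbol\zeta\|_{r+\delta}\le C(1+\|f\|_{r+\delta}),\qquad\|\boldsymbol\zeta+iz_*'\mathbf f\|_{r+\delta}\le C\mathcal R .
\]
Let $\mathbf V$ be the lift of $\cV[z]$. We use (c) and \eqref{eq:Tn}, first with the index $1$ (recall that $r=1+\delta$) and then with the index $r$. This gives
\[
\|\mathbf V\|_1\le C,\qquad\|\mathbf V-T_1(-iz_*'\mathbf f)\|_r\le C\mathcal R .
\]
The lift of $1/z_*'$ differs from $1/z_*'$ by $O(\beta_0)$. Together with \eqref{eq:T1}, this yields
\begin{equation}\label{eq:AB}
\|A\|_1\le C,\qquad\|A\|_r\le C(1+\|f\|_{r+\delta}),\qquad\|\mathbf B-a\,\cK\mathbf f\|_r\le C\mathcal R .
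\end{equation}
By (d), the lift of $\cK f$ differs from $\cK\mathbf f$ by $O(\beta_0\|f\|_{r+\delta})$. By \eqref{eq:a0}, Lemma \ref{lem:Z}(1) applies to $b=a-a_0$. Hence
\begin{equation}\label{eq:G1}
\|a_0\cK f-B\|_r\le C\mathcal R+C\|Zf\|_r .
\end{equation}

\emph{Step 2: the transport term.} Since $\|E-1\|_r\le C\eta$, the function $1/E$ is given by a Neumann series. From \eqref{eq:AB} we get
\[
|\Pi A|\le C,\qquad\|U\|_1\le C,\qquad\|U\|_r\le C(1+\|f\|_{r+\delta}).
\]
The lift of $Uf'$ is $(J_\lambda^{-1}\mathbf U)\,\partial_s\mathbf f$. Every coefficient of $J_\lambda^{-1}\mathbf U$ vanishes at $0$ and $\pi$, because $U$ does and $\phi_\lambda$ fixes these points. Lemma \ref{lem:Z}(2) gives
\[
\|Uf'\|_r\le C\|U\|_r\|f\|_1+C\|U\|_1(\|Zf\|_r+\|f\|_r)\le C\mathcal R+C\|Zf\|_r .
\]
Also $\|U(m_1f-m_2p)\|_r\le C\eta\|U\|_r\le C\mathcal R$. With \eqref{eq:G1}, we obtain
\begin{equation}\label{eq:G}
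\|G\|_r\le C+C(\eta+\beta_0)\|f\|_{r+\delta}+C\|Zf\|_r .
\end{equation}

\emph{Step 3: differences.} Let $(\tilde f,\tilde p)$ be a second element of the ball. Denote differences by a dot, and put
\[
e=\|\dot f\|_r+|\dot p|,\qquad\mathcal D=\|f\|_{r+\delta}+\|\tilde f\|_{r+\delta}+\|Zf\|_r+\|Z\tilde f\|_r .
\]
Then $\int_0^{T_0}\mathcal D\dd\tau\le2\eta$. All the terms above are convergent series of multilinear maps. We repeat Steps 1 and 2 with one argument replaced by the difference. This gives first
\[
|\Pi\dot A|+\|\dot U\|_1\le Ce,\qquad\|\dot U\|_r\le C\|\dot f\|_{r+\delta}+C(1+\mathcal D)e,
\]
and then
\begin{equation}\label{eq:Gdot}
\|\dot G\|_r\le C(\eta+\beta_0)\|\dot f\|_{r+\delta}+C\|Z\dot f\|_r+C(1+\mathcal D)e .
\end{equation}

\emph{Step 4: contraction.} Let $\mathcal S(f,p)$ be the solution of \eqref{eq:sys} with the right-hand sides computed from $(f,p)$. By Lemma \ref{lem:lin}, \eqref{eq:G} and \eqref{eq:Gdot},
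\begin{gather*}
\|\mathcal S(f,p)\|_X\le\tfrac\eta2+CT_0+C\big(\eta+\beta_0+L^{-1}\big)\eta,\\
\|\mathcal S(f,p)-\mathcal S(\tilde f,\tilde p)\|_X\le C\big(\eta+\beta_0+L^{-1}+T_0\big)\|(\dot f,\dot p)\|_X .
\end{gather*}
We choose $\eta$, $\beta_0$ and $L^{-1}$ small, and then $T_0\le\beta_0/(2L)$ small compared with $\eta$. Then $\mathcal S$ is a contraction of the ball of radius $\eta$, uniformly in $f_0$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
\emph{Existence and blow-up.} Let $\rho_0=0$ and $f_0=h|\sin\frac s2|^{1+\gamma}$. Since $\widehat{f_0}(k)=O(|k|^{-2-\gamma})$ and $\gamma>\delta$, we have $f_0\in\cF^r_0$. By \eqref{eq:mob} with $s'=0$,
\[
f_0\circ\phi_\lambda=(e^\lambda J_\lambda)^{\frac{1+\gamma}2}f_0 .
\]
Thus $\|f_0\|_{r,0,\beta_0}\le C|h|$, and Proposition \ref{prop:fix} applies when $|h|$ is small.

Let $z^h(\tau)$ be the curve \eqref{eq:ansatz}. It is $C\eta$-close to $z_*$ in $C^1$, so it is an embedding. For $\tau>0$ it belongs to $\cF^r_{c_0\tau}$, and by \eqref{eq:sys} it is $C^1$ in time with values in a slightly larger Gevrey space. Duhamel's formula shows that $z^h(\tau)\to z^h(0)$ in $\cF^r_0$ as $\tau\to0$.

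Let $D(t)$ be the domain bounded by $z^h(T-t)$. It is a patch solution on $[0,T]$, and a Gevrey one on $[0,T)$. Since $-iz_*'=|z_*'|n$, the boundary $\partial D(T)$ is the curve in (2). Its curvature is comparable to $|h||s|^{\gamma-1}$ near $s=0$. If the curvature of $\partial D(t)$ were bounded along a sequence $t\to T$, the $C^1$ limit $\partial D(T)$ would have bounded curvature. This proves (2).

\emph{Uniqueness.} Let $\tilde z$ be a Gevrey patch solution which bounds the same domain as $z=z^h(T-\cdot)$ at a time $t_0<T$. The Gevrey class is stable under products, division by nonvanishing functions, composition, inversion and flows \cite{Kom1,Kom2}. So we may assume that $\tilde z(t_0)=z(t_0)$. For small $\rho$ and for $t$ near $t_0$, both curves are then $C\eta$-close to $z_*$ in $\cF^{1+\delta}_\rho$.

By Lemma \ref{lem:exp} and \eqref{eq:contour}, the two functions $U$ are Gevrey. Composing with their flows, and decreasing $\rho$ and the time interval, we may assume that $U=0$ for both. Now \eqref{eq:Tn} gives
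\[
|\cV[z]-\cV[\tilde z]|_{1,\rho'}\le C_1|z-\tilde z|_{1+\delta,\rho'}\qquad\text{for }\rho'\le\rho .
\]
With $\rho'(t)=\rho-C_1(t-t_0)$, we get $\frac{\mathrm d}{\mathrm dt}|z-\tilde z|_{1,\rho'(t)}\le C_1|z-\tilde z|_{1,\rho'(t)}$. Hence $z=\tilde z$ for a short time after $t_0$. The set of times at which the two domains agree is closed, so they agree on their whole common interval in $[0,T)$.

\emph{Density.} Analytic curves are dense among smooth curves. It is therefore enough to approximate $z_*$ by the initial curves $z^h(T)$. For $h=0$, Proposition \ref{prop:fix} also applies with $\rho_0=\frac12$, and it gives the same solution by uniqueness. Hence $z^0(T)\to z_*$ in $C^\infty$ as $T\to0$. For fixed $T>0$, the Lipschitz dependence on $f_0$ gives $|z^h(T)-z^0(T)|_{r,c_0T}\le C|h|$. So $z^h(T)\to z^0(T)$ in $C^\infty$ as $h\to0$. We choose first $T$ and then $h$.
\end{proof}

\section{Instantaneous loss of the boundary regularity}\label{sec:rigid}

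\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The system is invariant under $(x_1,x_2,t)\mapsto(x_1,-x_2,-t)$. After a time translation, it is thus enough to study $\partial D(0)$ near a point $P$ where $n_2(P)\ge\nu>0$. The constants below depend only on $\alpha,\gamma,N,T,\nu$ and on the step of the induction.

\emph{Step 1: a local graph.} Use rotated coordinates $(x,y)$ centered at $P$, with the $y$-axis along $n(P)$. In these coordinates $e_2=(e_x,e_y)$, where $e_y=n_2(P)\ge\nu$.

The velocity is bounded. Testing the equations for $\theta$ and $1-\theta$ with shrinking cones shows that $\partial D(t)$ moves with bounded speed in the Hausdorff distance. The sets $D(t)$ are uniformly $C^{1+\gamma}$. So there are $\ell,t_1>0$ such that, for $0\le t\le t_1$,
\[
D(t)\cap(-\ell,\ell)^2=\{y<f(x,t)\},\qquad\|f(t)\|_{C^{1+\gamma}}\le C,
\]
with $|f_x|$ as small as we wish. Since $u$ is continuous and divergence-free,
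\begin{equation}\label{eq:kin}
f_t=(-f_x,1)\cdot V,\qquad V(x,t):=u(x,f(x,t),t).
\end{equation}

\emph{Step 2: the velocity on the graph.} Let $\chi\in C_c^\infty(-\ell,\ell)$ be equal to $1$ on $(-\ell/2,\ell/2)$, and put $\mathbf k(\xi)=(1+\xi^2)^{-\frac{1+\delta}2}(-\xi,1)$. For $|x|\le\ell/4$, formula \eqref{eq:BS} gives
\[
V=\kappa\int_\RR\chi(x-\sigma)\frac{\sgn\sigma}{|\sigma|^\delta}\,\mathbf k(Q_\sigma f)\big(e_x+e_yf_x(x-\sigma)\big)\dd\sigma+v(x,f,t).
\]
The field $v$ comes from the rest of the boundary. It is smooth in $(x,y)$ near the graph, with bounds uniform in $t$.

We have $f_x(x-\sigma)=Q_\sigma f+\sigma\partial_\sigma Q_\sigma f$. Let $\mathbf K$ be the primitive of $\mathbf k$ which vanishes at $0$, and integrate the term $|\sigma|^{2\alpha}\partial_\sigma\mathbf K(Q_\sigma f)$ by parts. The term containing $\chi'$ involves only points at a positive distance from $x$, and we include it in $v$. We obtain
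\begin{equation}\label{eq:Vloc}
V=\int_\RR\chi(x-\sigma)\frac{\sgn\sigma}{|\sigma|^\delta}\,\mathbf F(Q_\sigma f)\dd\sigma+v(x,f,t),
\end{equation}
where $\mathbf F(\xi)=\kappa\big((e_x+e_y\xi)\mathbf k(\xi)-2\alpha e_y\mathbf K(\xi)\big)$. Note that
\begin{equation}\label{eq:sign}
(0,1)\cdot\mathbf F'(0)=\kappa\delta e_y>0 .
\end{equation}

\emph{Step 3: the equation for the highest derivative.} Suppose that $f$ is bounded in $C^{m+\mu}(-\ell,\ell)$ for $0\le t\le t_1$, where $m\geq1$ is an integer, $0\le\mu<1$ and $m+\mu>1+\delta$. We replace $f$ by a compactly supported function with the same regularity which agrees with it near the support of $\chi$. Put $g=\partial_x^mf$. All the estimates in this step are for $|x|\le\ell/4$.

The function $Q_\sigma f$ is bounded in $C^{m-1+\mu}$ uniformly in $\sigma$, so $V$ is bounded in $C^{m-1+\mu}$. Differentiating \eqref{eq:Vloc} $m$ times, we get
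\[
\partial_x^mV=\int_\RR\chi(x-\sigma)\,\mathbf F'(Q_\sigma f)\,\frac{g(x)-g(x-\sigma)}{|\sigma|^{1+\delta}}\dd\sigma+R_1 .
\]
The remainder $R_1$ contains only $\partial_x^m[v(x,f,t)]$ and derivatives of $Q_\sigma f$ of order at most $m-1$. It is bounded in $C^\mu$. Let $\mathbf E(x,\sigma)=\chi(x-\sigma)\mathbf F'(Q_\sigma f)-\mathbf F'(f_x)$. There are two cases.
\begin{enumerate}[$\bullet$]
\item If $m\ge2$, then $(Q_\sigma f-f_x)/\sigma$ is a weighted average of $f_{xx}$. Hence $\|\mathbf E(\cdot,\sigma)\|_{C^\mu}\le C\min(1,|\sigma|)$.
\item If $m=1$, then $\mu>\delta$. Both $\mathbf E$ and $g-g(\cdot-\sigma)$ are bounded in $C^\mu$, and are $O(|\sigma|^\mu)$ in $L^\infty$. Their product has $C^\mu$ norm at most $C\min(1,|\sigma|^\mu)$.
\end{enumerate}
In both cases the contribution of $\mathbf E$ to the integral is bounded in $C^\mu$. Therefore
\begin{equation}\label{eq:dmV}
\partial_x^mV=c_\delta\,\mathbf F'(f_x)\,|\partial_x|^\delta g+R_2,\qquad\|R_2\|_{C^\mu}\le C,
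\end{equation}
where $c_\delta>0$. When $m\ge2$ and $\mu\le\delta$, this identity holds in the sense of distributions. It is justified by mollifying $f$, since $\mathbf F'(f_x)$ is Lipschitz.

The first component $U$ of $V$ is Lipschitz. This is clear for $m\ge2$, and it follows from \eqref{eq:dmV} for $m=1$. Differentiating \eqref{eq:kin}, we find
\[
g_t+Ug_x=(-f_x,1)\cdot\partial_x^mV-\sum_{i=1}^{m-1}\binom mi\partial_x^{i+1}f\,\partial_x^{m-i}U=\mathsf a\,|\partial_x|^\delta g+R_3,
\]
where $\mathsf a=c_\delta(-f_x,1)\cdot\mathbf F'(f_x)$ and $\|R_3\|_{C^\mu}\le C$. By \eqref{eq:sign} and the smallness of $f_x$, we have $\mathsf a\ge c>0$.

\emph{Step 4: gain of regularity.} Let $\chi_1\in C_c^\infty(-\ell/4,\ell/4)$ be equal to $1$ near $0$, and let $H=\chi_1g$. Extend $U$ and $\mathsf a$ to $\RR$ with the same bounds. The commutator $[\chi_1,|\partial_x|^\delta]$ is bounded on $C^\mu$, because $\delta<1$. So on $\RR$ we have
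\begin{equation}\label{eq:H}
H_t+UH_x=\mathsf a\,|\partial_x|^\delta H+R,\qquad\|R\|_{C^\mu}+\|U_x\|_{L^\infty}\le C .
\end{equation}
For $j\ge0$, the block $H_j=\Delta_jH$ solves the same equation with a source $R_j$, and
\begin{equation}\label{eq:Rj}
\|R_j\|_{L^\infty}\le C2^{-j\mu}\big(1+\|R\|_{C^\mu}+\|U_x\|_{L^\infty}\big).
\end{equation}
Indeed, the commutator with $U\partial_x$ is covered by Lemma \ref{lem:comm}(1). For the commutator with $\mathsf a$, we distinguish the two cases again. If $m=1$, then $\mathsf a\in C^\mu$ and $|\partial_x|^\delta H\in L^\infty$, and the bound is immediate. If $m\ge2$, then $\mathsf a$ is Lipschitz, and $|\partial_x|^\delta H$ is the derivative of a multiple of $(\sgn\sigma\,|\sigma|^{-\delta})*H\in C^\mu$. So Lemma \ref{lem:comm}(1) applies once more.

We now use Lemma \ref{lem:max} backward in time, starting from $t_1$:
\begin{equation}\label{eq:back}
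\|H_j(t)\|_{L^\infty}\le Ce^{-c2^{j\delta}(t_1-t)}+\int_t^{t_1}e^{-c2^{j\delta}(t'-t)}\|R_j(t')\|_{L^\infty}\dd t' .
\end{equation}
For $0\le t\le t_1/2$, the right-hand side is at most $C2^{-j(\mu+\delta)}$. Hence $f$ is bounded in $C^{m+\mu+\delta/2}$ on a smaller interval around $0$, for $0\le t\le t_1/2$.

We start from the exponent $1+\gamma$ and repeat Steps 2--4, with smaller $\ell$ and $t_1$ each time. This bounds $f(\cdot,0)$ in $C^k$ near $0$ for every $k$, and proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(1)]
If $\partial^+D_0$ is not $C^\infty$, the claim follows directly from Theorem \ref{thm:rigid}.

The smooth embeddings of $\TT$ form an open subset of a Fr\'echet space, hence a Baire space. For an integer $N$, let $\mathcal E_N$ be the set of embeddings which have a patch solution of class $(N,\gamma)$ on $[0,1/N]$. By Theorem \ref{thm:rigid}, for every $m$, the $m$-th derivative of their curvature is bounded by a constant $C_{m,N}$ on the nonempty arcs $\{n_2>\frac12\}$. These conditions define a closed set. It has empty interior, because a basic $C^\infty$ neighborhood restricts only finitely many derivatives. Thus $\bigcup_N\mathcal E_N$ is meager, and its complement is the required residual set.
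\end{proof}

\section{The case of a finite Prandtl number}\label{sec:Pr}

\begin{proof}[Proof of Corollary \ref{cor}(2)]
Suppose that such solutions $(u^k,\theta^k)$ exist for a sequence $\varepsilon_k\to0$. The functions $\theta^k(t)$ are bounded in $L^{2/(1+\alpha)}\subset\dot H^{-\alpha}$. The energy inequality therefore gives
\[
\varepsilon_k\|u^k(t)\|_{L^2}^2+\int_0^t\|\Lambda^\alpha u^k\|_{L^2}^2\dd t'\le\varepsilon_k\|u_0\|_{L^2}^2+CT .
\]
So $u^k$ is bounded in $L^2_T(\dot H^\alpha)\subset L^2_T(L^{2/(1-\alpha)})$. It follows that $\varepsilon_ku^k$ and $\varepsilon_ku^k\otimes u^k$ tend to zero in the sense of distributions.

The functions $\theta^k$ are bounded in $L^\infty_T(BV\cap L^\infty)$ and have a common compact support, and $\partial_t\theta^k$ is bounded in $L^2_T(H^{-1})$. Along a subsequence, $\theta^k$ converges in $C([0,T];L^2)$ and $u^k$ converges weakly. The limit solves $(\mathrm{ST}_\alpha)$. By the Arzel\`a-Ascoli theorem applied to the local graphs, it is a $C^{1+\gamma}$ patch solution starting from $D_0$. This contradicts part (1).
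\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pr}]
Let $\mathcal M\theta=\Lambda^{-2\alpha}\mathbb P(\theta e_2)$ be the Stokes velocity, and let $w=u-\mathcal M\theta$. For $j\ge0$, the block $w_j=\Delta_jw$ satisfies
\[
\partial_tw_j+\Delta_j\mathbb P(u\cdot\nabla u)-\Delta_j\mathcal M(u\cdot\nabla\theta)+\varepsilon^{-1}\Lambda^{2\alpha}w_j=0 .
\]
The kernel of $\Delta_j\mathbb P$ has the form $\varphi_j$ of Lemma \ref{lem:comm}, and the kernel of $\Delta_j\mathcal M$ has the form $2^{-2\alpha j}\varphi_j$. We apply Lemma \ref{lem:comm}(2) with $g=u$, $\mu=2\alpha$, and with $g=\theta$, $\mu=0$. This gives
\[
\big\|\partial_tw_j+u\cdot\nabla w_j+\varepsilon^{-1}\Lambda^{2\alpha}w_j\big\|_{L^\infty}\le C2^{j(1-4\alpha)} .
\]
Since $\|w_j(0)\|_{L^\infty}\le C2^{-2\alpha j}$, Lemma \ref{lem:max} applied to each component yields
\[
\|w_j(t)\|_{L^\infty}\le C2^{-2\alpha j}e^{-c2^{2\alpha j}t}+C2^{j(1-6\alpha)} .
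\]
The block $\Delta_{-1}w$ is bounded, and $1+\gamma<6\alpha-1<4\alpha$. Hence
\begin{equation}\label{eq:w}
\|w(t)\|_{C^{1+\gamma}}\le Ct^{-\vartheta},\qquad\vartheta=\frac{1+\gamma-2\alpha}{2\alpha}\in(0,1).
\end{equation}

We now follow Section \ref{sec:rigid} with $m=1$ and $\mu=\gamma>\delta$. The velocity is bounded, continuous and divergence-free, so Step 1 is unchanged. In \eqref{eq:Vloc}, the field $v$ is replaced by $v+w$. For $m=1$ we only used the $C^{1+\gamma}$ norm of $v$, and it entered linearly. By \eqref{eq:w}, equation \eqref{eq:H} therefore holds with $\|R\|_{C^\gamma}+\|U_x\|_{L^\infty}\le Ct^{-\vartheta}$. From \eqref{eq:Rj} and \eqref{eq:back} we deduce
\[
\|H_j(0)\|_{L^\infty}\le Ce^{-c2^{j\delta}t_1}+C2^{-j\gamma}\int_0^{t_1}e^{-c2^{j\delta}t}\,t^{-\vartheta}\dd t\le C2^{-j(\gamma+\delta(1-\vartheta))}.
\]
The last exponent is $\gamma'$, and $\gamma'<\gamma+\delta<1$. Thus $f_x(\cdot,0)\in C^{\gamma'}$ near $0$.
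\end{proof}

\section{Proof of Lemma \ref{lem:exp}: expansion of the contour integral}\label{sec:exp}

For $|\sigma|\le\pi$, let $\omega(s,\sigma)=Q_\sigma z_*(s)$. This function does not vanish, because $z_*$ is an embedding. It is smooth in $\sigma$, and it is analytic in $s$ in a strip independent of $\sigma$. Let $z=z_*+\zeta$ and $q=Q_\sigma\zeta/\omega$, so that $\|q\|_{L^\infty}\le C|\zeta|_1$. Since $1+\delta=2-2\alpha$, formula \eqref{eq:V} becomes
\begin{equation}\label{eq:Vq}
\cV[z]=-i\kappa\int_{-\pi}^\pi\frac{\sgn\sigma}{|\sigma|^\delta}\,\frac{\omega}{|\omega|^{1+\delta}}\,(1+q)^\alpha(1+\bar q)^{\alpha-1}\,\Im(z_*'+\zeta')(s-\sigma)\dd\sigma .
\end{equation}
We expand the two powers, whose binomial coefficients are bounded by $1$, and we let $T_n$ be the part of degree $n$ in $\zeta$. The term $T_0$ is an analytic function of $s$.

\medskip\noindent\emph{Proof of (1).} For $n\ge1$, $T_n$ is a sum of $O(n)$ terms of the form
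\[
\int_{-\pi}^\pi\frac{\sgn\sigma}{|\sigma|^\delta}\,M(s,\sigma)\,Q_\sigma\zeta_1\cdots Q_\sigma\zeta_{n-1}\;\Xi\dd\sigma,\qquad\Xi=Q_\sigma\zeta_n\ \text{ or }\ \Xi=\zeta_n'(s-\sigma),
\]
where some of the $\zeta_j$ may be conjugated. By analyticity, $M=\sum_lM_l(\sigma)e^{ils}$ with $\|M_l\|_{C^1}\le C^ne^{-c|l|}$.

It suffices to consider a single $l$ and $\zeta_j=e^{ik_js}$ with $k_j\ne0$. Then
\[
Q_\sigma\zeta_j=ik_j\,\Phi(k_j\sigma)\,e^{ik_js},\qquad\Phi(x)=\frac{1-e^{-ix}}{ix},
\]
and $|\Phi(x)|\le\min(1,2/|x|)$, $|x\Phi'(x)|\le2$. The integral equals $e^{i(l+k_1+\dots+k_n)s}\prod_j(ik_j)$ times a number $I$. Let $k_*=\max_j|k_j|$. We claim that
\begin{equation}\label{eq:I}
|I|\le C^ne^{-c|l|}k_*^{\delta-1}.
\end{equation}
If the maximum is attained by a factor $Q_\sigma\zeta_j$, this follows from
\[
\int_\RR|\sigma|^{-\delta}\min\Big(1,\frac2{k_*|\sigma|}\Big)\dd\sigma\le Ck_*^{\delta-1},
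\]
which holds because $0<\delta<1$. Otherwise
\[
I=\int_{-\pi}^\pi\frac{\sgn\sigma}{|\sigma|^{\delta}}\,W(\sigma)\,e^{-ik_n\sigma}\dd\sigma,\qquad|k_n|=k_*,\qquad|W|+|\sigma W'|\le C^ne^{-c|l|} .
\]
We bound the region $|\sigma|\le1/k_*$ directly, and we integrate by parts once in the remaining region. Both contributions satisfy \eqref{eq:I}.

Finally,
\[
\langle l+\textstyle\sum_jk_j\rangle^r\le n^r\langle l\rangle^r\langle k_*\rangle^r,\qquad|l+\sum_jk_j|^\delta\le|l|^\delta+\sum_j|k_j|^\delta .
\]
Since $\delta<1$ and $\rho\le1$, the series $\sum_l\langle l\rangle^re^{\rho|l|^\delta-c|l|}$ converges. Summing \eqref{eq:I} over $l$ and the $k_j$ gives \eqref{eq:Tn}. The expansion of $\cV[z_*+\zeta]$ follows.

\medskip\noindent\emph{Proof of (2).} By \eqref{eq:Vq},
\[
T_1\zeta=-i\kappa\int_{-\pi}^\pi\frac{\sgn\sigma}{|\sigma|^\delta}\frac{\omega}{|\omega|^{1+\delta}}\Big(\big(\alpha q+(\alpha-1)\bar q\big)\Im z_*'(s-\sigma)+\Im\zeta'(s-\sigma)\Big)\dd\sigma .
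\]
Take $\zeta=-iz_*'f$ with $f$ real, and write $\mathsf t=z_*'(s)$. We use the sign $\approx$ for equality up to a term bounded by $C|f|_r$ in $\cF^r_\rho$.

Translations are isometries of $\cF^r_\rho$. So we may discard any term in which $f(s)$ or $f(s-\sigma)$ is integrated against a kernel that is integrable in $\sigma$ and uniformly analytic in $s$. We may also discard $f'(s-\sigma)$ integrated against $|\sigma|^{1-\delta}$ times a smooth function of $\sigma$, after one integration by parts. This allows us to replace $\omega$ and $z_*'(s-\sigma)$ by $\mathsf t$, then $q$ by $-iQ_\sigma f$, and $\Im\zeta'(s-\sigma)$ by $-\Re\mathsf t\,f'(s-\sigma)$. We obtain
\[
\frac{T_1\zeta}{\mathsf t}\approx\frac{\kappa}{|\mathsf t|^{1+\delta}}\int_{-\pi}^\pi\frac{\sgn\sigma}{|\sigma|^\delta}\Big(-\Im\mathsf t\;Q_\sigma f+i\,\Re\mathsf t\;f'(s-\sigma)\Big)\dd\sigma .
\]
Now $f'(s-\sigma)=\partial_\sigma(f(s)-f(s-\sigma))$, and $|\sigma|^{-1-\delta}-|2\sin\frac\sigma2|^{-1-\delta}$ is bounded on $[-\pi,\pi]$. An integration by parts gives
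\[
\int_{-\pi}^\pi\frac{\sgn\sigma}{|\sigma|^\delta}f'(s-\sigma)\dd\sigma\approx\delta\,\cK f .
\]
Since $\Re\mathsf t=-|\mathsf t|\,n_2$, we conclude that $\Im(T_1\zeta/\mathsf t)\approx-a\,\cK f$. This is \eqref{eq:T1}. \qed

\end{document}
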